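\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\g{\gamma}
\def\b{\beta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\La{\Lambda}
\def\vp{\varphi}
\def\bvp{\bar\varphi}
\def\bp{\mathbf p}
\def\d{\,{\rm d}}
\def\one{\mathbf 1}
\def\Var{\mathsf{Var}}
\def\Cov{\mathsf{Cov}}

\begin{document}

\title{A sharp threshold for asymptotic normality of subgraph counts in spatial preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a connected subgraph count is asymptotically normal in the spatial preferential attachment model of Jacob and M\"orters with affine attachment rule, where connection probabilities depend on the current degrees. For every connected graph $H$, the number of copies of $H$ has a Gaussian limit under some normalization if and only if the attachment strength $\g$ is at most a threshold $\g_H$. The threshold is given by a minimum spanning tree formula, and it depends neither on the dimension nor on the profile function. It equals $1/2$ for cliques, $1/(2\ell)$ for trees with $\ell$ leaves, and $m/(3m-1)$ for cycles of length $2m$ or $2m+1$. Above the threshold, we find the fluctuation exponent for rapidly decaying profiles. The proofs combine positive association with a covariance estimate for the degree processes that loses only a constant factor.
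\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Spatial preferential attachment networks \cite{aiello,jm1} derive both power-law degrees and clustering from one growth rule: a new node prefers to link to nodes that are nearby and already have a high degree. Laws of large numbers \cite{jm1}, robustness \cite{jm2,gm}, distances and large deviations \cite{hm} have been studied for this model. To our knowledge, there is no central limit theorem (CLT) for its subgraph counts in the literature. The obstacle is that the edges are dependent even when all positions and birth times are given. The \emph{age-dependent random connection model} (ADRCM) \cite{gglm} removes this dependence by replacing each degree with a deterministic function of age.

For the ADRCM in dimension one with the hard profile, Hirsch, Lachi\`eze-Rey and Owada \cite{hlo} proved CLTs for clique counts when $\g<1/2$ and for counts of rooted trees with $\ell$ leaves when $\g<1/(2\ell)$. Stable limits for cliques and for certain trees are given in \cite{ho}, and edge counts are treated in \cite{hj}. Arbitrary subgraphs, higher dimensions and profiles of unbounded support are left open in \cite{hlo}. Related limit theorems concern stars and cliques in hyperbolic random graphs \cite{hot} and triangles in non-spatial preferential attachment \cite{dt}.

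For Erd\H os--R\'enyi graphs, Ruci\'nski \cite{ruc} gave a necessary and sufficient condition for the asymptotic normality of any subgraph count. We prove a theorem of this kind for the spatial preferential attachment model itself. Our results hold for every connected graph $H$, in every dimension, and for short-range as well as long-range profiles.
\begin{enumerate}
\item We give an explicit threshold $\g_H$, which depends only on $H$, and prove a CLT for all $\g\le\g_H$. At $\g=\g_H$ the normalization has a logarithmic correction.
\item For $\g>\g_H$ we show that no centering and scaling leads to a Gaussian limit. The fluctuations are at least of order $n^\kappa$ for an explicit $\kappa>1/2$, and this exponent is exact for rapidly decaying profiles.
\end{enumerate}
We do not give rates of convergence, and we do not identify limit laws above the threshold.

Several ingredients have precedents. Positive association and Newman's inequality \cite{newman} were used for subtree counts in \cite{hlo}. The comparison of a subgraph with its rarest part is classical \cite{ruc}. Optimization problems over ages, or over weights and distances, give the order of subgraph counts in \cite{gs,ms}. The description of an indegree as a birth process is from \cite{jm1}, and the fact that different indegree processes interact only through the underlying points is also used in \cite{gm}. The main new steps are the covariance estimate for disjoint copies, the treatment of the critical case, and the argument that excludes Gaussian limits.

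Section \ref{sec:model} defines the model and states the results, and Section \ref{sec:outline} outlines the proofs. Section \ref{sec:mom} contains the mean and covariance estimates. The two theorems are proved in Sections \ref{sec:clt} and \ref{sec:non}. The appendices contain one technical estimate, the evaluation of $\g_H$ in examples, and the general tools that we cite.

\section{Model and main results}
\label{sec:model}

Fix $d\ge1$, $\b>0$ and $0<\g<1$. For an integer $n\ge1$, let $\T_n$ be the cube of volume $n$ in $\R^d$ with opposite faces identified, and write $|x-y|$ for the distance on this torus. Let $\PP$ be a unit-intensity Poisson process on $\T_n\times(0,1]$. A node $p=(x,u)$ has location $x$ and birth time $u$. Pairs of nodes carry independent marks $\xi_{pq}$ that are uniform on $[0,1]$. A node $q=(y,v)$ links to an older node $p=(x,u)$, written $q\to p$, if and only if
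\begin{equation}\label{e:rule}
\xi_{pq}\le\vp\Big(\frac{v|x-y|^d}{Y_p(v)}\Big),\qquad Y_p(v):=\b+\g\,\#\{q'\text{ born before }v\colon q'\to p\}.
\end{equation}
This is the network of \cite{jm1} at time $n$, with affine attachment rule and in rescaled coordinates. Its degree exponent is $1+1/\g$.

The profile $\vp\colon[0,\infty)\to[0,1]$ is non-increasing, with the usual normalization $\int_{\R^d}\vp(|x|^d)\d x=1$. We assume that, for some $s_0$ and $C$,
\begin{align}
&\int_0^\infty\vp(s)\log(2+s)\d s<\infty,\label{e:log}\\
&t\vp(t)\le Cs\vp(s)\quad\text{for all }t\ge s\ge s_0.\label{e:reg}
\end{align}
Both conditions hold for compactly supported profiles, for exponential profiles, and for regularly varying profiles of any index $-\delta<-1$.

Let $H$ be a connected graph on $V=\{1,\dots,k\}$, $k\ge2$. Some of its edges may be oriented, provided that no directed cycle arises. A \emph{copy} of $H$ is a tuple $\bp=(p_1,\dots,p_k)$ of distinct nodes $p_i=(x_i,u_i)$ such that $p_i$ and $p_j$ are linked for each edge $ij$ of $H$, and $u_j>u_i$ for each oriented edge $j\to i$. Let $N_n$ be the number of copies.

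\subsection{CLT up to the threshold}
Let $\cA$ be the cone of all $a\in[0,\infty)^V$ with $a_i\ge a_j$ whenever $j\to i$, and put $|a|:=\max_ia_i$. One should think of vertex $i$ as being born at time $2^{-a_i}$. Give the edge $e=ij$ the weight
$$b_e=b_e(a):=\g(a_i\vee a_j)+(1-\g)(a_i\wedge a_j).$$
Throughout, $A$ denotes a non-empty subset of $V$. An \emph{$A$-forest} is a spanning forest of $H$ in which each tree contains exactly one vertex of $A$. Define
$$\La(a):=\min_{\text{spanning trees }\mathsf T}\ \sum_{e\in\mathsf T}b_e-\sum_{i\in V}a_i,\qquad
\La_A(a):=\min_{A\text{-forests }\mathsf F}\ \sum_{e\in\mathsf F}b_e-\sum_{i\notin A}a_i,$$
and put $\La^*:=\max_A\La_A$ and $\rho:=\La^*-\La$. These functions are Lipschitz and positively homogeneous. Since $\La_{\{i\}}(a)=\La(a)+a_i$, we have $\rho(a)\ge|a|$. The threshold is
\begin{equation}\label{e:thr}
\g_H:=\max\{\g\in[0,1]\colon\La+\La^*\le0\text{ on }\cA\}.
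\end{equation}
The weights increase with $\g$, so the condition in \eqref{e:thr} holds exactly for $\g\le\g_H$. For a given $\g$, it can be checked by solving finitely many linear programs.

\begin{theorem}\label{t:clt}
Let $\g\le\g_H$. Then there are $v_n>0$ such that
$$\frac{N_n-\E[N_n]}{\sqrt{v_n}}\Rightarrow\mathcal N(0,1),\qquad n\to\infty.$$
If $\g<\g_H$, one can take $v_n=\Var(N_n)$, which is of order $n$. If $\g=\g_H$, then $cn\log n\le v_n\le Cn(\log n)^{2k}$ for some $c,C>0$ and all large $n$.
\end{theorem}

\subsection{Fluctuations above the threshold}
Put
$$\kappa:=\max_{a\in\cA\setminus\{0\}}\frac{\La^*(a)}{\rho(a)}.$$
Since $\La+\La^*=2\La^*-\rho$, we have $\kappa>1/2$ if and only if $\g>\g_H$.

\begin{theorem}\label{t:non}
Let $\g>\g_H$.
\begin{enumerate}
\item[(i)] There are no sequences $x_n\in\R$ and $y_n>0$ such that $(N_n-x_n)/y_n\Rightarrow\mathcal N(0,1)$.
\item[(ii)] There is $c>0$ such that $\inf_{x\in\R}\P(|N_n-x|\ge cn^\kappa)\ge c$ for all large $n$.
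\item[(iii)] If $\vp$ decays faster than every power, then $n^{-\kappa-\e}(N_n-\operatorname{median}(N_n))\to0$ in probability for every $\e>0$.
\end{enumerate}
\end{theorem}

Thus $N_n$ is asymptotically normal if and only if $\g\le\g_H$. The following values are computed in Appendix \ref{app:val}.

\begin{proposition}\label{p:val}
We always have $1/(2k-2)\le\g_H\le1/2$. Moreover,
\begin{enumerate}
\item[(i)] $\g_H=1/2$ for cliques;
\item[(ii)] $\g_H=1/(2\ell)$ for unoriented trees with $k\ge3$ and $\ell$ leaves, and for trees oriented towards a root with $\ell$ leaves other than the root;
\item[(iii)] $\g_H=m/(3m-1)$ for the unoriented cycle of length $k$, where $m=\lfloor k/2\rfloor$.
\end{enumerate}
\end{proposition}

For example, the triangle count is asymptotically normal exactly when the degree exponent is at least $3$, and the count of $4$-cycles exactly when it is at least $7/2$.

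\begin{remark}[The ADRCM]
Taking $Y_p(v)=\b(v/u)^\g$ in \eqref{e:rule} gives the ADRCM. Both theorems hold there with the same $\g_H$ and $\kappa$. Indeed, Lemmas \ref{l:deg} and \ref{l:edge} below are then immediate, the function $\Gamma$ in Lemma \ref{l:disj} vanishes, and the remaining arguments are unchanged. The ranges of $\g$ in \cite{hlo} correspond to Proposition \ref{p:val}(i) and (ii). In both models, \eqref{e:reg} is needed only for Theorem \ref{t:non}(i).
\end{remark}

\section{Proof outline}
\label{sec:outline}

We take $n$ large and put $L:=\lceil\log_2n\rceil$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,\b,\g,\vp$ and $H$, and $\asymp$ means comparability up to such constants. The symbol $\e(K)$ stands for a function with the same dependence that tends to $0$ as $K\to\infty$.

\subsection{Types and the variance bound}
The \emph{level} of a node $(x,u)$ is $\lfloor\log_2(1/u)\rfloor$. For a pair $e=ij$ of nodes with $u_i<u_j$, put
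$$s_e:=|x_i-x_j|^du_i^\g u_j^{1-\g}.$$
If $a$ is the vector of levels, then $2^{-b_e-1}\le u_i^\g u_j^{1-\g}\le2^{-b_e}$. Fix $c_0\in(0,1]$ with $\vp(c_0)>0$, and set
$$D:=4(k+1)^2,\qquad\vp_0(s):=\vp(c_0s),\qquad\bvp(s):=\max_{j=0,1,\dots}2^{-Dj}\vp_0(2^{-j}s).$$
The function $\bvp$ is positive, non-increasing and integrable, and
\begin{equation}\label{e:bar}
\bvp(s/2)\le2^D\bvp(s),\qquad\vp(s/W)\le(2W)^D\bvp(s)\quad\text{for }W\ge1.
\end{equation}

A \emph{type} $\s=(a,r)$ consists of an integer vector $a\in\cA$ and non-negative integers $r_{ij}=r_{ji}$ with $r_{ii}=0$ and $r_{ij}\le r_{il}\vee r_{lj}$. We write $|\s|$ for its largest entry and $\s_A$ for its restriction to $A$, which we call an \emph{$A$-type}. For $t\ge0$, the relation $r_{ij}\le t$ is an equivalence relation. Let
\begin{equation}\label{e:ell}
\ell_A(r):=\int_0^\infty\big(\#\{\text{classes at height $t$ that meet }A\}-1\big)\d t.
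\end{equation}
This is the weight of a minimum spanning tree on $A$ for the distances $r$. It satisfies $\ell_{A\cup\{j\}}=\ell_A+\min_{i\in A}r_{ij}$.

The \emph{box} $B(\s)$ is the set of tuples with levels $a$ such that
$$K_0^{-1}2^{r_{ij}}\le1\vee|x_i-x_j|^d\le K_02^{r_{ij}}\quad\text{for all }i,j,$$
where $K_0$ is a large constant fixed in Lemma \ref{l:first}. Boxes of $A$-types are defined in the same way. Each tuple lies in at most $C$ boxes. It lies in the box of \emph{its type} $\s(\bp)$, for which $r_{ij}$ is the minimum, over all paths from $i$ to $j$ in the complete graph on $V$, of the largest value of $L\wedge\lfloor\log_2(1\vee|x_l-x_{l'}|^d)\rfloor$ over the steps $ll'$ of the path.

By \eqref{e:bar}, we have $\bvp(s_e)\asymp\bvp(2^{r_e-b_e})$ on $B(\s)$. Define
$$\mu_A(\s)=\mu_A(\s_A):=n\,2^{\ell_A(r)-\sum_{i\in A}a_i}\prod_{e\subseteq A}\bvp(2^{r_e-b_e}),$$
where the product runs over edges of $H$. We write $\mu_A^n$ when the volume matters, and $\mu_A(T)$ for the sum over a set $T$ of $A$-types. Placing the nodes one at a time, each relative to its $r$-nearest predecessor, gives
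\begin{equation}\label{e:ext}
\int_{B(\s_A)}\prod_{e\subseteq A}\bvp(s_e)\d\bp_A\le C\mu_A(\s),\qquad
\int\one_{B(\s)}(\bp)\prod_{e\not\subseteq A}\bvp(s_e)\d\bp_{V\setminus A}\le C\frac{\mu_V(\s)}{\mu_A(\s)}\one_{B(\s_A)}(\bp_A).
\end{equation}
A type is \emph{regular} if $\vp_0(1)\bvp(2^{r_e-b_e})\le\vp_0(2^{r_e-b_e})$ for every edge $e$. Let $\cR_n$ be the set of regular types with $|\s|\le L$. For these types we will also have matching lower bounds.

A \emph{weight} is a function $w$ from types to $[0,1]$. Let $X_w$ be the sum of $w(\s(\bp))$ over all copies $\bp$, and put
\begin{align*}
h_A(\tau)&:=\frac1{\mu_A(\tau)}\sum_{\s\colon\s_A=\tau}w(\s)\mu_V(\s),&I(w)&:=\sup_{A,\tau}h_A(\tau),\\
Q(w)&:=\sum_A\sum_\tau\mu_A(\tau)h_A(\tau)^2,&M(w)&:=\sum_\s w(\s)\mu_V(\s).
\end{align*}
Here $h_A(\tau)$ measures the mean number of extensions of a partial copy of type $\tau$, and it does not depend on $n$. The form $Q=Q_n$ is increasing in $w$, its square root satisfies the triangle inequality, and $Q(w)\le2^kI(w)M(w)$.

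\begin{proposition}[Variance bound]\label{p:var}
For every weight $w$, we have $\Var(X_w)\le CQ(w)$.
\end{proposition}

The form $Q$ involves only overlapping copies. The proposition therefore says that the dependence between disjoint copies costs at most a constant factor. Its applications at and above $\g_H$ leave no room for a logarithmic loss.

\subsection{Proof outline for Theorem \ref{t:clt}}
There are about $n2^{\La(a)}$ copies with levels $a$, and their rarest part occurs about $n2^{-\rho(a)}$ times. For $\g\le\g_H$, a scaling argument shows that no thin shell of values of $\rho$ carries a substantial share of the variance. Removing finitely many shells leaves groups of copies that are almost uncorrelated. We split each group into spatial blocks of a size adapted to the group, and apply Newman's inequality to the resulting array.

\subsection{Proof outline for Theorem \ref{t:non}}
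Above the threshold, the variance can be dominated by rare events. In place of the standard deviation we use the scale $s_n$ given by
\begin{equation}\label{e:sn}
s_n^2:=\max\{Q_n(w)\colon w\text{ is supported on }\cR_n,\ I(w)^2\le Q_n(w)\},\qquad\bar s_n:=\sup_{m=0,1,\dots}2^{-(k+1)m}s_{2^mn}.
\end{equation}
A set of types has a \emph{cover of size $K$} if there are sets $T_A$ of $A$-types with $\sum_A\mu^n_A(T_A)\le K$ such that each $\s$ in the set has $\s_A\in T_A$ for some $A$.

\begin{proposition}[Decomposition]\label{p:dec}
Let $n=2^L$ be large. The types with $|\s|\le L$ can be split into a set $\cG_n$ with $Q_n(\one_{\cG_n})\le C\bar s_n^2$ and a set that has a cover of size $C$.
\end{proposition}

\begin{proposition}[Poisson-type lower bound]\label{p:tail}
Let $K\ge1$ and $s>0$. Suppose that $T$ is a set of $A$-types with $\mu_A(T)\le K$, and that $w$ is a weight supported on $\{\s\in\cR_n\colon\s_A\in T\}$ with $I(w)\le s$ and $M(w)\ge s/K$. Then there are $z\in\R$ and a constant $c_K>0$, independent of $n,s,T$ and $w$, such that
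$$\P(N_n\le z)\ge1/4,\qquad\P(N_n\ge z+c_Kms)\ge(c_K/m)^m\quad\text{for all integers }m\ge1.$$
\end{proposition}

We choose a subsequence along which $s_n$ is extremal compared with both smaller and larger volumes. Proposition \ref{p:dec}, applied to a larger volume, shows that the fluctuations are at most of order $s_n$. Applied to a smaller volume, it yields the hypotheses of Proposition \ref{p:tail} with $s=s_n$. The resulting tail is too heavy to be Gaussian.

\section{Mean and covariance estimates}
\label{sec:mom}

The process $Y_p$ is determined by the nodes younger than $p$ and their marks with $p$. If two versions of it are driven by the same nodes and marks, the larger one jumps whenever the smaller one does. Hence adding a node or lowering a mark can only create edges. By Appendix \ref{app:tools}, sums over copies with non-negative deterministic weights are positively associated.

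The Mecke formula requires us to insert deterministic nodes. For such a node $p=(x,u)$, let $Y_p^{(m)}$ be the version of $Y_p$ that starts from $\b+m\g$ and is driven by $\PP$ alone. If at most $m$ other nodes are inserted, then $Y_p^{(0)}\le Y_p\le Y_p^{(m)}$. The process $Y_p^{(m)}$ jumps from $y$ to $y+\g$ at rate
\begin{equation}\label{e:rate}
g_t(y)=\int_{\T_n}\vp(t|z|^d/y)\d z=\frac yt\big(1-\Phi(nt/y)\big),
\end{equation}
where $\Phi(s)$ is the integral of $\vp(|z|^d)$ outside the centered cube of volume $s$. In particular, $g_t(y)/y$ is at most $1/t$ and is non-increasing in $y$.

\begin{lemma}[Degrees]\label{l:deg}
(i) For fixed $m$, every moment of $W_p^{(m)}:=1\vee\sup_{u\le t\le1}(u/t)^\g Y_p^{(m)}(t)$ is bounded uniformly in $p$ and $n$.
(ii) If $p$ has level at most $L$, then $\P(Y_p^{(0)}(t)\ge c(t/u)^\g)\ge c$ for $u\le t\le1$.
\end{lemma}

\begin{proof}
Since $g_t(y)\le y/t$, the process $(u/t)^{j\g}\prod_{l=0}^{j-1}(Y_p^{(m)}(t)+l\g)$ is a non-negative supermartingale for each $j\ge1$. The maximal inequality gives $\P(W_p^{(m)}>x)\le C_{j,m}x^{-j}$, which proves (i).

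For (ii), write $Y=Y_p^{(0)}$, $W=W_p^{(0)}$ and $f(t)=(u/t)^\g\E[Y(t)]$. By \eqref{e:rate},
$$-f'(t)=\frac\g t\E\big[(u/t)^\g Y(t)\Phi(nt/Y(t))\big]\le\frac\g t\E\big[W\Phi\big(nu(t/u)^{1-\g}/W\big)\big],$$
and therefore
$$\b-f(t)\le\frac\g{1-\g}\E\Big[W\int_{nu/W}^\infty\Phi(s)\frac{{\rm d}s}s\Big].$$
By \eqref{e:log} and (i), the right-hand side is at most $\b/2$ once $nu\ge K$, for a constant $K$. The Paley--Zygmund inequality then gives the claim. Otherwise $1/4\le nu<K$. In this case we use $Y(t)\ge\b$ for $t\le K/n$. At later times we compare with the process started from $\b$ at time $K/n$.
\end{proof}

\begin{lemma}[Edge probabilities]\label{l:edge}
Insert $m$ nodes with distinct birth times, and let $\pi$ be the probability that all edges of a given graph on them are present. Then $\pi\le C_m\prod_e\bvp(s_e)$. If all levels are at most $L$, then also $\pi\ge c_m\prod_e\vp(C_1s_e)$ for a constant $C_1\ge1$.
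\end{lemma}

\begin{proof}
The marks between inserted nodes are independent of the processes $Y^{(0)}$ and $Y^{(m)}$. An edge $e$ with older end $p_i$ can be present only if $\xi_e\le\vp(s_e/W_{p_i}^{(m)})$. The upper bound follows from \eqref{e:bar}, Lemma \ref{l:deg}(i) and H\"older's inequality. By Lemma \ref{l:deg}(ii) and association, with probability at least $c_m$ we have $Y_{p_i}^{(0)}(u_j)\ge c(u_j/u_i)^\g$ whenever $u_i<u_j$. This gives the lower bound.
\end{proof}

The next lemma holds not only for $H$, but for every connected, acyclically partially oriented graph with at most $2k$ vertices, with the corresponding definitions.

\begin{lemma}[First moments]\label{l:first}
Let $a\in\cA$ be an integer vector.
\begin{enumerate}
\item[(i)] For fixed $\bp_A$, the integral of $\prod_{e\not\subseteq A}\bvp(s_e)$ over all extensions $\bp$ with levels $a$ is at most $C2^{\La_A(a)}$.
\item[(ii)] If $\s=(a,r)$ has $\max r\le L$, then $B(\s)$ contains a translation invariant set $B^\circ(\s)$ of tuples that respect the orientation, of measure at least $cn2^{\ell_V(r)-\sum_ia_i}$. If $\s\in\cR_n$, the mean number of copies in $B^\circ(\s)$ is at least $c\mu_V(\s)$.
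\item[(iii)] We have $\sum_{r\colon\max r\le L}\mu_V(a,r)\le Cn2^{\La(a)}$. The terms with $\max r>|a|+K$ contribute at most $\e(K)n2^{\La(a)}$.
\item[(iv)] There is a regular type $\s^a=(a,r^a)$ with $|\s^a|=|a|$ and $\mu_A(\s^a)\asymp n2^{\La(a)-\La_A(a)}$ for all $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Keep only the edges of an optimal $A$-forest and integrate from its leaves. Each edge gives a factor $C2^{b_e}$, and each birth time gives a factor at most $2^{-a_i}$.

(ii) Let $B^\circ(\s)$ consist of the tuples in $B(\s)$ that respect the orientation and satisfy $|x_i-x_j|^d\le(c_0/C_1)2^{r_{ij}}$ for all $i,j$. Take a minimum spanning tree of the complete graph for the distances $r$. Choose the displacements along its edges $e$ independently and uniformly from $\{|z|^d\le c_12^{r_e}\}$. The largest value of $r_e$ on the tree path from $i$ to $j$ is $r_{ij}$. Hence all upper constraints hold if $c_1$ is small. Conditioning on all displacements except one of value $r_{ij}$ on this path, we see that $|x_i-x_j|^d<2^{r_{ij}}/K_0$ has probability at most $1/(c_1K_0)$. We fix $K_0$ so large that these probabilities sum to at most $1/2$, and that $\bp\in B(\s(\bp))$ always holds. A fraction at least $1/(2k)!$ of the birth times with levels $a$ respects the orientation. This proves the bound on the measure. On $B^\circ(\s)$ we have $\vp(C_1s_e)\ge\vp_0(2^{r_e-b_e})$, so the second claim follows from Lemma \ref{l:edge} and regularity.

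(iii) By (ii), $\mu_V(\s)\le C\int_{B(\s)}\prod_e\bvp(s_e)\d\bp$. Sum over $r$, use the bounded overlap of the boxes, and argue as in (i) with an optimal spanning tree. If $\max r>|a|+K$ with $K$ large, then some edge of this tree has $s_e\ge c2^K$. Its factor is then $\e(K)2^{b_e}$.

(iv) Let $r^*_{ij}$ be the minimum, over paths in $H$ from $i$ to $j$, of the largest $b_e$ on the path. Put $r^a:=\lfloor r^*\rfloor$. Then $r^a_e\le b_e\le|a|$, so $\s^a$ is regular and all its edge factors are of order one. The classes of $r^*$ at height $t$ are the components formed by the edges with $b_e\le t$. By Kruskal's algorithm and \eqref{e:ell}, an optimal spanning tree has weight $\ell_V(r^*)$, and an optimal $A$-forest has weight $\ell_V(r^*)-\ell_A(r^*)$. The claim follows.
\end{proof}

We turn to covariances. Let $F_\bp(\omega)$ be the probability, over the marks, that the edges of $H$ are present on $\bp$ in the network on $\omega\cup\bp$. This event involves only marks whose older node belongs to $\bp$. Given the nodes, these events are thus independent for disjoint tuples. Consider two sums over copies, with weights $f(\bp),f'(\bp)\ge0$ that vanish unless the orientation is respected. By the Mecke formula, their covariance is
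\begin{equation}\label{e:mecke}
\E\Big[\sum_{\text{copies }\bp,\bp'\text{ sharing a node}}f(\bp)f'(\bp')\Big]+\iint f(\bp)f'(\bp')\Gamma(\bp,\bp')\d\bp\d\bp',
\end{equation}
where
$$\Gamma(\bp,\bp'):=\E[F_\bp(\PP\cup\bp')F_{\bp'}(\PP\cup\bp)]-\E[F_\bp(\PP)]\E[F_{\bp'}(\PP)].$$
Monotonicity and association give $\Gamma\ge0$.

Write $D_qF(\omega):=F(\omega\cup\{q\})-F(\omega)$, and put $\Pi(\s):=\prod_e\bvp(2^{r_e-b_e})$. The next lemma is proved in Appendix \ref{app:piv}.

\begin{lemma}[Effect of one node]\label{l:piv}
There is $\alpha\in(0,1/2)$ with the following property. Fix a type $\s=(a,r)$, birth times $u_1,\dots,u_k$ with levels $a$, a set $\zeta$ of at most $k$ nodes, and a node $q=(y,v)$, all birth times being distinct. Then
$$\int\one_{B(\s)}(\bp)\,\|D_qF_\bp(\PP\cup\zeta)\|_2\d x_1\cdots{\rm d}x_k\le C\,2^{\ell_V(r)}\Pi(\s)\sum_{i\colon u_i<v}v^{\alpha-1}u_i^{-\alpha}.$$
If the integral is restricted to $\min_iu_i|x_i-y|^d\ge K$, then $C$ can be replaced by $\e(K)$.
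\end{lemma}

\begin{lemma}[Disjoint copies]\label{l:disj}
Put $\alpha':=1/2-\alpha$. For types $\s=(a,r)$ and $\s'=(a',r')$,
$$\iint_{B(\s)\times B(\s')}\Gamma\le\frac Cn\,\mu_V(\s)\mu_V(\s')\sum_{i,j}2^{(a_i+a'_j)/2-\alpha'|a_i-a'_j|}.$$
If the integral is restricted to $\min_{i,j}|x_i-x'_j|^d\ge K2^{|a|\vee|a'|}$, then $C$ can be replaced by $\e(K)$.
\end{lemma}

\begin{proof}
Write $F=F_\bp$ and $F'=F_{\bp'}$. The covariance inequality \eqref{e:covineq} gives
\begin{align*}
\Gamma(\bp,\bp')\le{}&\|F(\PP\cup\bp')-F(\PP)\|_2\|F'(\PP\cup\bp)\|_2+\|F'(\PP\cup\bp)-F'(\PP)\|_2\|F(\PP)\|_2\\
&+\int\|D_qF(\PP)\|_2\|D_qF'(\PP)\|_2\d q.
\end{align*}
The proof of Lemma \ref{l:edge} shows that $\|F'(\PP\cup\bp)\|_2\le C\Pi(\s')$. In the first term, insert the nodes of $\bp'$ one at a time. Integrate over $\bp$ by Lemma \ref{l:piv}, and then over $\bp'$. The second term is symmetric. In the third term, apply Lemma \ref{l:piv} to both factors. The location of $q$ then gives a factor $n$, and its birth time gives
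$$\int_{u_i\vee u'_j}^1v^{2\alpha-2}(u_iu'_j)^{-\alpha}\d v\le C(u_i\vee u'_j)^{\alpha-1}(u_i\wedge u'_j)^{-\alpha},$$
because $\alpha<1/2$. Each of the three terms therefore contributes at most $Cn^{-1}\mu_V(\s)\mu_V(\s')$ times the sum over $i,j$ of
$$(u_i\vee u'_j)^{\alpha-1}(u_i\wedge u'_j)^{-\alpha}\asymp2^{(a_i+a'_j)/2-\alpha'|a_i-a'_j|}.$$
Under the stated restriction, the last assertion of Lemma \ref{l:piv} applies to the first two terms, with $K/2$ in place of $K$. In the third term, the triangle inequality shows that $y$ is far from all of $\bp$ or from all of $\bp'$. So that assertion applies to one of the two factors, with $2^{-d-1}K$ in place of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
We use \eqref{e:mecke}. Put $\nu_i(t):=\sum_{\s\colon a_i=t}w(\s)\mu_V(\s)$. By Lemma \ref{l:disj} and Young's convolution inequality, the second term is at most
\begin{equation}\label{e:young}
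\frac Cn\sum_{i,j}\sum_{t,t'}\nu_i(t)\nu_j(t')2^{(t+t')/2-\alpha'|t-t'|}\le C\sum_i\sum_t\frac{\nu_i(t)^2}{n2^{-t}}\le CQ(w).
\end{equation}
Indeed, the last sum consists of the terms of $Q(w)$ with $A=\{i\}$.

For the first term, fix a bijection that identifies a set $A$ of vertices of one copy with a set $A'$ of vertices of the other. Apply Lemma \ref{l:edge} to the union of the two copies. The product over the edges among the shared nodes is at most the geometric mean of the two products that belong to $A$ and to $A'$. By \eqref{e:ext}, integrating out the other nodes of the first copy gives at most $C\sum_\tau h_A(\tau)\one_{B(\tau)}(\bp_A)$, and likewise for the second copy. The Cauchy--Schwarz inequality, the bounded overlap of the boxes and \eqref{e:ext} now give the bound $CQ(w)$.
\end{proof}

\section{Proof of Theorem \ref{t:clt} -- CLT for subgraph counts}
\label{sec:clt}

In this section, all types have $\max r\le L$. Let $G_A$ be the graph obtained by gluing two copies of $H$ along $A$, with common edges counted once. Its level vectors are the pairs $(a,a')$ with $a_A=a'_A$. Let $\Theta_A(a,a')$ be the function $\La$ of this graph. A spanning tree of one half and an $A$-forest of the other half form a spanning tree of $G_A$. Averaging over the two choices of the first half gives
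\begin{equation}\label{e:theta}
\Theta_A(a,a')\le\tfrac12(\La+\La^*)(a)+\tfrac12(\La+\La^*)(a').
\end{equation}
For a set $\cB\subseteq\cA$ of integer vectors, let $X_\cB$ be the number of copies with levels in $\cB$, and put
$$S(\cB):=n\sum_A\ \sum_{a,a'\in\cB\colon a_A=a'_A}2^{\Theta_A(a,a')}.$$

\begin{lemma}\label{l:glue}
The following holds for all $\g\in(0,1)$.
\begin{enumerate}
\item[(i)] If $w$ is supported on types with $a\in\cB$, then $Q(w)\le CS(\cB)$. If these types also satisfy $\max r>|a|+K$, then $Q(w)\le\e(K)S(\cB)$.
\item[(ii)] If $|a|\le L$ for all $a\in\cB$, then $\Var(X_\cB)\ge cS(\cB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two types with $\s_A=\s'_A$ determine a type of $G_A$, in which a vertex $i$ of the first half and a vertex $j$ of the second half have distance $\min_{l\in A}(r_{il}\vee r'_{lj})$. This map is injective. By \eqref{e:ell}, the value of $\mu$ for the glued type is $\mu_V(\s)\mu_V(\s')/\mu_A(\s)$, which is the corresponding term of $Q$. Now apply Lemma \ref{l:first}(iii) to $G_A$.

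(ii) Since $\Gamma\ge0$, formula \eqref{e:mecke} bounds the variance from below by the sum over $A$ of the mean number of copies of $G_A$ with $a,a'\in\cB$. Apply Lemma \ref{l:first}(ii) and (iv) to $G_A$.
\end{proof}

For the rest of the section, let $\g\le\g_H$. Then
\begin{equation}\label{e:half}
\Theta_A\le0,\qquad\La\le-\rho/2,\qquad\La^*\le\rho/2.
\end{equation}
We take $v_n:=\Var(X_{\{\rho\le L\}})$.

\begin{lemma}[Thin shells]\label{l:shell}
We have $v_n\asymp S(\{|a|\le2L\})$. In particular, $cn\le v_n\le CnL^{2k}$. If $\theta\le1/4$, $(1+\theta)t\le2L$, and $\theta t$ exceeds a suitable constant, then
$$S(\{t\le\rho\le(1+\theta)t\})\le C\theta v_n.$$
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$, consider the map $(a,a')\mapsto(\lfloor\lambda a\rfloor,\lfloor\lambda a'\rfloor)$. It is at most $(2/\lambda)^{2k}$-to-one. It lowers $\Theta_A$ by at most $C$, because $\Theta_A$ is homogeneous, Lipschitz and non-positive. Taking a small fixed $\lambda$ gives $S(\{|a|\le2L\})\le CS(\{\rho\le L\})$. Together with Lemma \ref{l:glue} and Proposition \ref{p:var}, this proves the first claim.

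Next take $\lambda=1-2\theta i$ for the integers $0\le i\le1/(4\theta)$. The image of the shell satisfies $\lambda t-C\le\rho(a)\le\lambda(1+\theta)t+C$, and these intervals are disjoint for different $i$. Each image contributes at least $cS(\{t\le\rho\le(1+\theta)t\})$ to $S(\{|a|\le2L\})$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Let $\eta=1/J$ for a large integer $J$. For $1\le j\le J-4$, let $X^{(j)}$ count the copies whose types satisfy
$$(j-1)\eta L\le\rho(a)<(j\eta-\eta^3)L,\qquad\max r\le|a|+\eta L/4.$$
Put $X:=\sum_jX^{(j)}$. Limits in $n$ are taken with $\eta$ fixed.

\emph{Step 1: the remaining copies.} By Lemmas \ref{l:edge} and \ref{l:first}(i) and by \eqref{e:half}, the mean number of copies with $\rho(a)>(1+\eta)L$ is at most
$$Cn\sum_{a\colon\rho(a)>(1+\eta)L}2^{-\rho(a)/2}=o(\sqrt n).$$
We bound all other omitted types by Lemmas \ref{l:glue} and \ref{l:shell}. The shell $(j\eta-\eta^3)L\le\rho\le j\eta L$ has $Q\le C\eta^2v_n/j$. The shell $(1-4\eta)L\le\rho\le(1+\eta)L$ has $Q\le C\eta v_n$. The types with $\rho\le(1+\eta)L$ and $\max r>|a|+\eta L/4$ have $Q=o(v_n)$. By Proposition \ref{p:var} and the triangle inequality, the number of copies in any set of such types has standard deviation at most $C\sqrt{\eta v_n}$ for large $n$. Hence, with $C$ independent of $\eta$,
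\begin{equation}\label{e:approx}
\E\big|(N_n-\E[N_n])-(X-\E[X])\big|\le C\sqrt{\eta v_n},\qquad\big|\sqrt{\Var(X)}-\sqrt{v_n}\big|\le C\sqrt{\eta v_n}.
\end{equation}

\emph{Step 2: different groups.} Consider two counts of copies, with levels $a$ and $a'$ respectively. By Lemmas \ref{l:edge} and \ref{l:first}(i), the first term of \eqref{e:mecke} is at most $Cn2^{\La(a)+\La^*(a')}$, and the same holds with $a$ and $a'$ exchanged. By \eqref{e:half}, it is thus at most $Cn2^{-|\rho(a)-\rho(a')|/2}$. The function $(t+t')/2-\alpha'|t-t'|$ increases in both variables, and $a_i\le\rho(a)$. So Lemmas \ref{l:disj} and \ref{l:first}(iii), together with \eqref{e:half}, bound the second term by $Cn2^{-\alpha'|\rho(a)-\rho(a')|}$. There are $O(L^{2k})$ pairs $(a,a')$, and the values of $\rho$ in different groups differ by at least $\eta^3L$. Therefore $\Cov(X^{(j)},X^{(j')})=o(n)$ for $j\ne j'$.

\emph{Step 3: different blocks.} For each $j$, partition $\T_n$ into congruent cubes $R$ of volume $\asymp2^{(j+1)\eta L}$. Let $X^{(j)}_R$ be the part of $X^{(j)}$ with $x_1\in R$. Formula \eqref{e:mecke} represents $\Var(X^{(j)})\le Cv_n$ as the mass of a non-negative, translation invariant measure on pairs $(\bp,\bp')$. The sum $\sum_{R\ne R'}\Cov(X_R^{(j)},X_{R'}^{(j)})$ is the mass of the pairs for which $x_1$ and $x'_1$ lie in different cubes.

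If $|x_1-x'_1|^d\le2^{(j+1/2)\eta L}$, only a fraction $o(1)$ of the translates of the pair has this property. Such pairs contribute $o(v_n)$. Now suppose that $|x_1-x'_1|^d>2^{(j+1/2)\eta L}$. Both types have $\max r\le(j+1/4)\eta L$. Hence the tuples are disjoint, and they satisfy the restriction in Lemma \ref{l:disj} with $K=c2^{\eta L/2}$. As in \eqref{e:young}, these pairs contribute at most $C\e(K)v_n=o(v_n)$.

All covariances are non-negative. Together with Step 2, we conclude that the covariances between distinct members of the array $(X_R^{(j)})_{j,R}$ sum to $o(v_n)$.

\emph{Step 4: Lyapunov's condition.} Let $Z$ be the number of copies with levels $a$ and $x_1\in R$. For each integer $m\ge1$,
$$\|Z\|_m\le C_m\big(|R|2^{\La(a)}+2^{\La^*(a)}\big).$$
To see this, expand $\E[Z^m]$ by the Mecke formula, apply Lemma \ref{l:edge}, and integrate out the $m$ copies in reverse order. By Lemma \ref{l:first}(i), a copy that meets the earlier ones in its vertices $A$ gives a factor $C2^{\La_A(a)}$. A copy that is disjoint from them gives a factor $C|R|2^{\La(a)}$. With \eqref{e:half}, we obtain
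$$\|X_R^{(j)}\|_m\le n^{(j+3)\eta/2+o(1)}\le n^{1/2-\eta/2+o(1)}.$$
The array has at most $Jn$ members. So for fixed $m>2/\eta$,
$$v_n^{-m/2}\sum_{j,R}\E\big|X_R^{(j)}-\E[X_R^{(j)}]\big|^m\le n^{1-m\eta/2+o(1)}\to0.$$

\emph{Step 5: conclusion.} By Steps 3 and 4, a sum of independent copies of the $X_R^{(j)}$ is asymptotically normal, with variance $\Var(X)-o(v_n)$. Newman's inequality \eqref{e:newman} and Step 3 then give $(X-\E[X])/\sqrt{\Var(X)}\Rightarrow\mathcal N(0,1)$. Letting $\eta\to0$ in \eqref{e:approx} proves the CLT.

Suppose that $\g<\g_H$. Given $a$ and $A$, fix a tree and an $A$-forest that are optimal at $\g_H$. They give an upper bound for $(\La+\La_A)(a)$ that is affine in $\g$ and non-positive at $\g_H$. Root the tree at a vertex of maximal level and the forest at $A$. At $\g=0$, each $b_e$ is at most the level of the endpoint further from the root, so the bound is at most $-|a|$. Hence
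$$(\La+\La^*)(a)\le-(1-\g/\g_H)|a|.$$
By \eqref{e:theta}, the sum defining $S(\cB)/n$ converges when $\cB$ is the set of all integer vectors in $\cA$. Thus $v_n\asymp n$ and $\Var(X_{\{\rho>L\}})=o(n)$, so that $v_n/\Var(N_n)\to1$.

Finally, let $\g=\g_H$. By compactness there are $a\ne0$ and $A$ with $(\La+\La_A)(a)=0$. Counting components in Kruskal's algorithm gives $\Theta_A(a,a)=(\La+\La_A)(a)=0$. The integer parts of the multiples of $(a,a)$ contribute at least $cnL$ to $S(\{|a|\le2L\})$. Hence $v_n\ge cnL$.
\end{proof}

\section{Proof of Theorem \ref{t:non} -- Fluctuations above the threshold}
\label{sec:non}

Let $\g>\g_H$. We begin with Proposition \ref{p:tail} and the bounds on the order of the fluctuations.

\begin{proof}[Proof of Proposition \ref{p:tail}]
Constants in this proof may depend on $K$. Put $f:=c\sum_\s w(\s)\one_{B^\circ(\s)}$, with $c$ so small that $f\le1$. Fix $i\in A$. For a set $R\subseteq\T_n$ of volume $\vartheta n$, let $Z_R$ be the sum of $f(\bp)$ over the copies with $x_i\in R$. Note that $M(w)\le I(w)\mu_A(T)\le Ks$. We claim that
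\begin{equation}\label{e:three}
\E[Z_R]\ge c\vartheta s,\qquad\E[Z_R^2]\le C\vartheta s^2,\qquad\P(Z_R>0)\le C\vartheta.
\end{equation}
The first bound follows from Lemma \ref{l:first}(ii) and translation invariance. For the second, Lemma \ref{l:edge} and \eqref{e:ext} bound the disjoint pairs by $C(\vartheta M(w))^2$ and the overlapping pairs by $C\vartheta M(w)I(w)$. For the third, $Z_R>0$ requires a tuple $\bp_A\in\bigcup_{\tau\in T}B(\tau)$ with $x_i\in R$ that carries all edges of $H$ inside $A$. The mean number of such tuples is at most $C\vartheta\mu_A(T)$.

The first and third bounds in \eqref{e:three} give $\E[Z_R\one\{Z_R\ge c's\}]\ge c\vartheta s/2$ for a small constant $c'$. The second bound and the Cauchy--Schwarz inequality then yield $\P(Z_R\ge c's)\ge c\vartheta$.

Now fix $R$ with $\vartheta$ a small constant, so that $\P(Z_R=0)\ge1/2$. Split $R$ into $m$ sets of equal volume. By association,
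$$\P(Z_R\ge c'ms)\ge(c/m)^m.$$
Since $f\le1$, the variables $Z_R$ and $N_n-Z_R$ are both increasing. Let $z$ be a median of $N_n-Z_R$. Association gives $\P(N_n\le z)\ge\frac12\P(Z_R=0)$ and $\P(N_n\ge z+c'ms)\ge\frac12\P(Z_R\ge c'ms)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}(ii) and (iii)]
(ii) Choose $a^*\in\cA$ with $\rho(a^*)=1$ and $\La^*(a^*)=\kappa$, so that $\La(a^*)=\kappa-1$. Let $a:=\lfloor(L-C_0)a^*\rfloor$ for a large constant $C_0$. By Lemma \ref{l:first}(iv), the type $\s^a$ lies in $\cR_n$ and satisfies
\begin{equation}\label{e:single}
1\le\min_A\mu_A(\s^a)\le C,\qquad\mu_V(\s^a)\asymp n^\kappa.
\end{equation}
Apply Proposition \ref{p:tail} with $w=\one_{\{\s^a\}}$, $s=\mu_V(\s^a)$, a minimizing set $A$, and $m=1$.

(iii) Let $\eta>0$. The mean number of edges with $s_e>n^\eta$ is at most
$$n^2\Big(\vp(n^{\eta/2})+\sup_p\P\big(W_p^{(0)}>n^{\eta/2}\big)\Big)\to0.$$
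If there is no such edge, every copy with levels $a$ has $|x_i-x_j|^d\le Cn^\eta2^{r^a_{ij}}$ for all $i,j$. Choose $A$ with $\La_A(a)=\La^*(a)$. The mean number of tuples $\bp_A$ of nodes with these levels and distances is at most $Cn^{1+k\eta}2^{-\rho(a)}$. Summing over $a$, we find that with probability tending to one, all copies have $\rho(a)\le(1+(k+1)\eta)L$. There are $O(L^k)$ such vectors $a$. Proposition \ref{p:var}, Lemma \ref{l:glue}(i) and \eqref{e:theta} give
$$\Var(X_{\{a\}})\le Cn2^{(\La+\La^*)(a)}\le Cn2^{(2\kappa-1)\rho(a)}.$$
Since $\eta$ is arbitrary, Chebyshev's inequality proves the claim.
\end{proof}

By \eqref{e:single}, the weight $\one_{\{\s^a\}}$ is admissible in \eqref{e:sn}. On the other hand, $\mu_V^2/\mu_A\le Cn^{2k-1}$ on $\cR_n$, and $\cR_n$ has at most $(L+1)^{k^2}$ elements. Hence, for large $n$,
\begin{equation}\label{e:growth}
cn^\kappa\le s_n\le Cn^k.
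\end{equation}
The definition \eqref{e:sn} also implies that
\begin{equation}\label{e:max}
Q_n(w)\le s_n^2\quad\text{for every $w$ supported on $\cR_n$ with }I(w)\le s_n.
\end{equation}

We use the following comparison twice. With $q_A^n:=(\mu_V^n)^2/\mu_A^n$, we have
$$Q_n(\one_\cG)=\sum_A\ \sum_{\s,\s'\in\cG\colon\s_A=\s'_A}\sqrt{q_A^n(\s)q_A^n(\s')}.$$
Suppose that a map $\theta\colon\cG\to\cG'$ keeps $a$ and applies one fixed function to each entry of $r$. Suppose also that it is at most $m$-to-one, and that $q_A^n(\s)\le\lambda q_A^{n'}(\theta\s)$ for all $\s\in\cG$ and all $A$. Then
\begin{equation}\label{e:push}
Q_n(\one_\cG)\le\lambda m^2Q_{n'}(\one_{\cG'}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:dec}]
Let $\theta_j(a,r):=(a,(r-j)_+)$. This map is at most $(j+1)^{k^2}$-to-one. It does not decrease any edge factor, and it lowers each of $\ell_A$ and $\ell_V-\ell_A$ by at most $kj$.

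For a type $\s$, let $j=j(\s)\ge0$ maximize $2^{-Dj}\prod_e\vp_0(2^{r_e-b_e-j})$. We claim that
\begin{equation}\label{e:shift}
\theta_j\s\text{ is regular},\qquad\Pi(\s)\le C2^{-Dj}\Pi(\theta_j\s).
\end{equation}
If $j$ is increased by $i$, no factor of the product decreases, and the product grows by a factor at most $2^{Di}$. The same is therefore true of each factor, which means that $\bvp=\vp_0$ at $2^{r_e-b_e-j}$. This gives regularity on the edges with $r_e\ge j$. On the other edges, the argument of the edge factor of $\theta_j\s$ is $2^{-b_e}\le1$, so regularity is automatic. For the second claim, choose an optimal index in the definition of each $\bvp(2^{r_e-b_e})$, and let $j^*$ be the largest of these indices. Then
$$\Pi(\s)\le2^{-Dj^*}\prod_e\vp_0(2^{r_e-b_e-j^*})\le2^{-Dj}\prod_e\vp_0(2^{r_e-b_e-j})\le C2^{-Dj}\Pi(\theta_j\s).$$

For $j\ge0$, put $n_j:=2^{(k+1)j}n$. Among the weights $w$ supported on $\cR_{n_j}$ with $I(w)\le s_{n_j}$, let $w_j$ maximize $\sum_\s w(\s)$. Let $T_{A,j}$ be the set of $\tau$ for which $w_j$ has $h_A(\tau)=s_{n_j}$. By \eqref{e:max},
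$$Q_{n_j}(w_j)\le s_{n_j}^2,\qquad\text{and hence}\qquad\sum_A\mu_A^{n_j}(T_{A,j})\le1.$$
By maximality, each $\s\in\cR_{n_j}$ with $w_j(\s)<1$ has $\s_A\in T_{A,j}$ for some $A$.

Let $\cG_{n,j}$ be the set of types with $|\s|\le L$, $j(\s)=j$ and $w_j(\theta_j\s)=1$, and put $\cG_n:=\bigcup_j\cG_{n,j}$. The other types are covered by the sets $T_A:=\bigcup_j\theta_j^{-1}T_{A,j}$, and
$$\sum_A\mu_A^n(T_A)\le\sum_j(j+1)^{k^2}2^{kj}\frac n{n_j}\le C.$$
By \eqref{e:shift}, we have $q_A^n(\s)\le C2^{(2k-D)j}q_A^{n_j}(\theta_j\s)$ on $\cG_{n,j}$. Since $s_{n_j}\le2^{(k+1)^2j}\bar s_n$, inequality \eqref{e:push} gives
$$Q_n(\one_{\cG_{n,j}})\le C(j+1)^{2k^2}2^{(2k+2(k+1)^2-D)j}\,\bar s_n^2.$$
By the choice of $D$, the square roots of these bounds are summable over $j$.
\end{proof}

We also need to know that shortening very long edges costs at most a constant factor.

\begin{lemma}\label{l:cap}
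Let $\s=(a,r)$ be a type, let $L'\ge|a|$ be an integer, and put $\s':=(a,r\wedge L')$. Then $q_A^n(\s)\le Cq_A^n(\s')$ for all $A$.
\end{lemma}

\begin{proof}
We first show that $t\bvp(t)\le Cs\bvp(s)$ for $t\ge s\ge1$. The function $f(s):=s\vp_0(s)$ is bounded, and $t\bvp(t)=\max_j2^{(1-D)j}f(2^{-j}t)$. For the terms with $2^{-j}s\ge s_0/c_0$, we use \eqref{e:reg}. The other terms are at most $Cs^{1-D}$, which is at most $Cs\bvp(s)$ by \eqref{e:bar}.

Put $\tilde r:=(r-L')_+$. Since $b_e\le L'$, the factor of an edge $e$ in $\s$ is at most $C2^{-\tilde r_e}$ times its factor in $\s'$. By \eqref{e:ell}, $\ell_A(r)=\ell_A(r\wedge L')+\ell_A(\tilde r)$. Adding vertices one at a time along edges of the connected graph $H$ gives
$$\ell_V(\tilde r)\le\sum_e\tilde r_e,\qquad\ell_V(\tilde r)-\ell_A(\tilde r)\le\sum_{e\not\subseteq A}\tilde r_e.$$
Thus the values of $\mu_V$ and of $\mu_V/\mu_A$ at $\s$ are at most $C$ times their values at $\s'$.
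\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}(i)]
\emph{Step 1: a subsequence.} Fix $\kappa'\in(1/2,\kappa)$, and put $f(L):=\log_2s_{2^L}$ for $L\ge L_0$, where $L_0$ is large. We select indices in the manner of P\'olya peaks \cite{ds}. By \eqref{e:growth}, the sequence $f(L)-\kappa'L$ has infinitely many record indices $L_1$. For each of them, let $L\ge L_1$ maximize $f(L)-(k+1)L$ over $[L_1,\infty)$. Since $\kappa'\le k+1$, this $L$ is again a record index. So there are infinitely many $n=2^L$ with
$$s_{2^mn}\le2^{(k+1)m}s_n\quad(m\ge0),\qquad s_{2^{-t}n}\le2^{-\kappa't}s_n\quad(0\le t\le L-L_0).$$
We consider only these $n$. For them,
\begin{equation}\label{e:peak}
\bar s_{2^mn}\le2^{(k+1)m}s_n,\qquad\bar s_{2^{-t}n}\le2^{-\kappa't}s_n.
\end{equation}

\emph{Step 2: the fluctuations are at most of order $s_n$.} Apply Proposition \ref{p:dec} with $2^mn$ in place of $n$. At volume $n$, the resulting cover has size $C2^{-m}$. By Lemma \ref{l:edge} and \eqref{e:ext}, the probability that some copy has a covered type is at most $C2^{-m}$. The probability that some node has level above $L+m$ is at most $2^{-m}$. Fix $m$ so that these two probabilities sum to at most $1/4$. By Proposition \ref{p:var} and \eqref{e:peak}, the number of copies with type in $\cG_{2^mn}$ has variance at most $Cs_n^2$. Therefore
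\begin{equation}\label{e:tight}
\sup_{x\in\R}\P(|N_n-x|\le Cs_n)\ge1/2.
\end{equation}

\emph{Step 3: the hypotheses of Proposition \ref{p:tail}.} Let $t$ be an integer, and put $n':=2^{-t}n$ and $L':=L-t$. Let $\theta(a,r):=(a,r\wedge L')$, regarded as a map on types with $|\s|\le L$. It is at most $(t+1)^{k^2}$-to-one. Let $\cG$ be the set of these types with $|a|\le L'$ and $\theta\s\in\cG_{n'}$. By Lemma \ref{l:cap}, \eqref{e:push}, Proposition \ref{p:dec} and \eqref{e:peak},
$$Q_n(\one_\cG)\le C(t+1)^{2k^2}2^t\,\bar s_{n'}^2\le C(t+1)^{2k^2}2^{(1-2\kappa')t}s_n^2,$$
where $C$ does not depend on $t$. Fix $t$ so that the right-hand side is at most $s_n^2/4$.

The other types with $|\s|\le L$ have a cover $(T_A)$ of size bounded in $n$. Indeed, those with $|a|>L'$ are covered by the sets of $\{i\}$-types with $a_i>L'$, each of size $2^t$. The rest are covered by the preimage under $\theta$ of the cover at volume $n'$. This preimage has size at most $C(t+1)^{k^2}2^{(k+1)t}$.

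Let $w$ attain the maximum in \eqref{e:sn}, so that $Q(w)=s_n^2$ and $I(w)\le s_n$. Its restriction $w'$ to the complement of $\cG$ has $Q(w')\ge s_n^2/4$. Since $Q\le2^kIM$, we get $M(w')\ge2^{-k-2}s_n$. So for some $A$, the restriction $w''$ of $w$ to $\{\s_A\in T_A\}$ has $M(w'')\ge2^{-2k-2}s_n$. Proposition \ref{p:tail} applies with $s=s_n$ and a fixed $K$. It yields numbers $z_n$ such that
\begin{equation}\label{e:heavy}
\P(N_n\le z_n)\ge1/4,\qquad\P(N_n\ge z_n+cms_n)\ge(c/m)^m\quad\text{for all }m\ge1.
\end{equation}

\emph{Step 4: contradiction.} Suppose that $(N_n-x_n)/y_n$ converges in law to a standard normal variable $Z$. Then \eqref{e:tight} forces $y_n\le Cs_n$ along our subsequence. Since $\P(Z\le-1)<1/4$, we also have $z_n\ge x_n-y_n$ eventually. Passing to the limit in \eqref{e:heavy} gives $\P(Z\ge c'm-1)\ge(c/m)^m$ for some $c'>0$ and all $m$. This is false for large $m$.
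\end{proof}

\appendix

\section{Proof of Lemma \ref{l:piv}}
\label{app:piv}

Choose $\nu>2$ so close to $2$ that $\alpha:=\g(1-1/\nu)<1/2$.

\emph{Step 1: reduction to one edge.} The quantity $D_qF_\bp(\PP\cup\zeta)$ is the conditional probability, given $\PP$, that all edges of $H$ are present with $q$ and that some edge is absent without $q$. On this event there is an edge $ij$ with $u_i<v<u_j$ that is present only with $q$, and $q\to p_i$. Let $U$ be the set of birth times in $(u_i,v)$ of the nodes of $\bp\cup\zeta$ that link to $p_i$. There are at most $C$ choices of $(ij,U)$, so we fix one of them.

Let $Y^-$ be the process at $p_i$ that starts from $\b$, is driven by $\PP$ alone, and makes a forced jump of size $\g$ at each time in $U$. Let $Y^+$ start from $Y^-(v)+2k\g$ at time $v$ and be driven by $\PP$ alone. On the event under consideration, $Y_{p_i}(v)=Y^-(v)$, and after time $v$ the versions of $Y_{p_i}$ with and without $q$ both lie between $Y^-$ and $Y^+$. Moreover, $Y^+\le Y_{p_i}^{(4k)}$. Write $W_l:=W_{p_l}^{(4k)}$. The joint law of $(Y^-,Y^+,W_i)$ depends on the birth times but on none of the locations.

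Put $z:=x_j-x_i$ and
$$\chi(z):=\frac{\vp\big(u_j|z|^d/Y^+(u_j)\big)-\vp\big(u_j|z|^d/Y^-(u_j)\big)}{W_i^D\,\bvp(2^{r_{ij}-b_{ij}})}.$$
The mark $\xi_{p_iq}$ and the marks of the edges of $H$ are independent of each other, of $\PP$, and of all these processes. We integrate them out, and use \eqref{e:bar} for the edges other than $ij$. By Jensen's and H\"older's inequalities, our choice of $(ij,U)$ contributes to $\|D_qF_\bp(\PP\cup\zeta)\|_2$ at most
\begin{equation}\label{e:contr}
C\,\Pi(\s)\Big\|\big(\max_lW_l\big)^{Dk^2}\vp\Big(\frac{v|y-x_i|^d}{Y^-(v)}\Big)\chi(z)\Big\|_2\le C\,\Pi(\s)\Big\|\vp\Big(\frac{v|y-x_i|^d}{Y^-(v)}\Big)\chi(z)\Big\|_\nu.
\end{equation}

\emph{Step 2: the relative gap is a supermartingale.} Let $\Delta_t:=1-Y^-(t)/Y^+(t)$. Suppose that the two processes are at $y_1<y_2$. They jump together at rate $g_t(y_1)$, which changes $\Delta$ by $-\g(y_2-y_1)/(y_2(y_2+\g))$. The process $Y^+$ jumps alone at rate
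$$g_t(y_2)-g_t(y_1)\le g_t(y_1)(y_2-y_1)/y_1,$$
which changes $\Delta$ by $\g y_1/(y_2(y_2+\g))$. The drift is therefore non-positive, and
\begin{equation}\label{e:gap}
\E[\Delta_{u_j}\mid Y^-(v)]\le2k\g/Y^-(v).
\end{equation}

\emph{Step 3: averaging over the length of the edge.} On $B(\s)$ we have $t_1\le|z|^d\le t_2$, where $t_2:=K_02^{r_{ij}}$, and where $t_1:=2^{r_{ij}}/K_0$ if this exceeds $1$ and $t_1:=0$ otherwise. Let $\psi(t):=\vp(u_jt/Y^+(u_j))$. By \eqref{e:bar}, $\psi(t_1)\le CW_i^D\bvp(2^{r_{ij}-b_{ij}})$. In particular, $\chi\le C$ on this range of $z$. With $\lambda:=1-\Delta_{u_j}$, the monotonicity of $\psi$ gives
$$\int_{t_1}^{t_2}\big(\psi(t)-\psi(t/\lambda)\big)\d t\le(1-\lambda)\int_{t_1}^{t_2}\psi+\lambda\int_{t_1}^{t_1/\lambda}\psi\le\Delta_{u_j}t_2\,\psi(t_1).$$
Hence $\int\chi(z)^\nu\d z\le C2^{r_{ij}}\Delta_{u_j}$, the integral being over the same range. Given $x_i$ and $z$, the other locations range over a set of volume at most $C2^{\ell_V(r)-r_{ij}}$. By H\"older's inequality in $z$ and \eqref{e:gap}, the integral of \eqref{e:contr} over all locations except $x_i$ is at most
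\begin{equation}\label{e:last}
C\,2^{\ell_V(r)}\Pi(\s)\,\Big\|\vp\Big(\frac{v|y-x_i|^d}{Y^-(v)}\Big)Y^-(v)^{-1/\nu}\Big\|_\nu.
\end{equation}

\emph{Step 4: integration over $x_i$.} Put $h_0:=(v/u_i)^\g$. Split the norm in \eqref{e:last} according to the events $\{h/2<Y^-(v)\le h\}$, $h\in2^{\mathbb Z}$. Since $Y^-(v)\le W_ih_0$, Lemma \ref{l:deg}(i) bounds it by
$$C\sum_h\vp(v|y-x_i|^d/h)\,h^{-1/\nu}\big(1\wedge(h_0/h)^2\big).$$
The integral of this expression over $x_i$ is at most
$$\frac Cv\sum_hh^{1-1/\nu}\big(1\wedge(h_0/h)^2\big)\le\frac Cvh_0^{1-1/\nu}=Cv^{\alpha-1}u_i^{-\alpha},$$
as required. If $u_i|x_i-y|^d\ge K$, then $v|x_i-y|^d\ge Kh_0$. So under the restriction, the term with index $h$ gains a factor $C\int_{Kh_0/h}^\infty\vp$. Splitting the sum at $h=\sqrt K\,h_0$ shows that the total gains a factor $\e(K)$. \qed

\section{Proof of Proposition \ref{p:val}}
\label{app:val}

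Fix a spanning tree $\mathsf T$. Let $c_t$ be the number of components that the set $\{i\colon a_i>t\}$ induces in $\mathsf T$, and let $\partial_t$ be the number of edges of $\mathsf T$ that leave this set. Then
$$\sum_{e\in\mathsf T}b_e-\sum_ia_i=\int_0^\infty(\g\partial_t-c_t)\d t.$$
The tree $\mathsf T$ contains an $A$-forest. For an edge of this forest with parent $j$ and child $i$, we have
\begin{equation}\label{e:child}
b_{ij}-a_i\le\g(a_j-a_i)_+.
\end{equation}
Hence $\La_A(a)\le\g\int_0^\infty\partial_t\d t$, and
\begin{equation}\label{e:layer}
(\La+\La^*)(a)\le\int_0^{|a|}(2\g\partial_t-c_t)\d t.
\end{equation}
Since $\partial_t\le k-1$ and $c_t\ge1$, this gives $\g_H\ge1/(2k-2)$. For the upper bound, let $a$ be the indicator of a vertex $i$ with no outgoing oriented edge. Then $(\La+\La_{\{i\}})(a)\ge2\g-1$.

(i) Let $\mathsf T$ be the path that visits the vertices in the order of their levels. Then $\partial_t\le1$, and \eqref{e:layer} gives $\g_H\ge1/2$.

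(ii) The edges that leave a component of $\{a_i>t\}$ lead to distinct leaves. In the oriented case this set is connected and contains the root, so these leaves differ from the root. Thus $\partial_t\le\ell c_t$, and \eqref{e:layer} gives $\g_H\ge1/(2\ell)$. Conversely, let $a$ be $0$ on the $\ell$ leaves and $1$ elsewhere. If $a_i=1$, then $(\La+\La_{\{i\}})(a)=2\ell\g-1$.

(iii) Put $\delta:=\frac12\sum_{ij}|a_i-a_j|$, where the sum runs over the edges of the cycle. Each level set has at most $m$ arcs, so $\delta\le m|a|$. A spanning tree omits one edge, and therefore
$$\La(a)=(2\g-1)\delta-\max_eb_e\le(2\g-1)\delta-\g|a|.$$
Attaching each vertex outside $A$ to its predecessor on the cycle gives an $A$-forest. By \eqref{e:child}, $\La_A(a)\le\g\delta$. Hence $(\La+\La^*)(a)\le(3\g-1)\delta-\g|a|$, which is non-positive for $\g\le m/(3m-1)$. Conversely, let $A$ be an independent set of size $m$, and let $a$ be its indicator. Each of the $m$ arcs outside $A$ needs an edge of weight $\g$ to reach $A$, so $\La_A(a)=\g m$. Thus $(\La+\La_A)(a)=(3\g-1)m-\g$, which is positive for $\g>m/(3m-1)$. \qed

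\section{General tools}
\label{app:tools}

We use the multivariate Mecke formula \cite[Theorem 4.4]{lp} and the following three results.

\emph{Association.} By the Harris--FKG inequality \cite[Theorem 20.4]{lp}, square-integrable increasing functions of a Poisson process have non-negative covariance. Call a function of $(\PP,\xi)$ increasing if it does not decrease when a node is added or a mark is lowered. Conditionally on $\PP$, two such functions have non-negative covariance, by Harris' inequality for the independent marks. Their conditional means are increasing in $\PP$. Hence increasing functions of $(\PP,\xi)$ are positively associated. The same holds after inserting deterministic nodes.

\emph{Covariance inequality.} For bounded functions $F$ and $G$ of $\PP$,
\begin{equation}\label{e:covineq}
|\Cov(F,G)|\le\int\|D_qF\|_2\|D_qG\|_2\d q.
\end{equation}
This follows from the identity $\Cov(F,G)=\int\int_0^1\E[D_qF\,P_tD_qG]\d t\d q$ of \cite[Theorem 20.2]{lp}, in which the operators $P_t$ are contractions of $L^2$.

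\emph{Newman's inequality} \cite{newman}. If $Z_1,\dots,Z_m$ are positively associated and square-integrable, then for all $t\in\R$,
\begin{equation}\label{e:newman}
\Big|\E\big[e^{{\rm i}t\sum_jZ_j}\big]-\prod_j\E\big[e^{{\rm i}tZ_j}\big]\Big|\le t^2\sum_{j<l}\Cov(Z_j,Z_l).
\end{equation}

\end{document}
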